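\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{Unparalleled even cycle systems: a proof by divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Danziger, Mendelsohn and Traetta proved that, for $v$ a multiple of $2t$, the graph $K_v-I$ has a decomposition into $2t$-cycles with no parallel class if and only if $v>2t>2$. We give a short, self-contained proof. One construction covers all $t\ge3$ and all $v$. It glues together arbitrary decompositions of four small graphs, and it has no parallel class because $t$ divides neither $2t-2$ nor $2t-1$.
\end{abstract}

\section{Introduction}

Let $V$ be a set of even size $v$. A \emph{$2t$-cycle system} on $V$, or briefly a \emph{system of order $v$}, is a set of $2t$-cycles whose edge sets partition the edges of $K_V-I$, where $I$ is a perfect matching of the complete graph $K_V$. We say that the system \emph{omits} the edges of $I$. As usual, the cycle length must be at least $3$. A \emph{parallel class} is a set of cycles of the system whose vertex sets partition $V$. A system with no parallel class is \emph{unparalleled}.

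\begin{theorem}[Danziger, Mendelsohn and Traetta \cite{DMT}]\label{main}
Let $v$ be a positive multiple of $2t$. An unparalleled $2t$-cycle system of order $v$ exists if and only if $v>2t>2$.
\end{theorem}

\paragraph{Previous work.}
To our knowledge, the only earlier proof is that of \cite{DMT}. (For the related problem on Steiner triple systems, see Bryant and Horsley \cite{BH}.) For $t=2$ that proof uses difference methods over dihedral groups. For $t\ge3$ it rests on specially designed \emph{intersecting} decompositions, in which any two cycles meet (in the bipartite case, on a prescribed side). These are constructed for
\begin{itemize}
\item $K_{4t}-I$, in four cases according to $t \bmod 4$;
\item $K_{6t}-I$ for odd $t$;
\item $K_{2t,2t}$ for even $t$, and by explicit lists for $t=3$ and $t=5$;
\item $K_{4t,4t}$ for odd $t\ge7$.
\end{itemize}
Three recursive arguments then combine them with Hamilton decompositions of $K_{2t}-I$ and with Sotteau's decompositions of complete bipartite graphs \cite{So}.

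\paragraph{What is new.}
Our contribution is the construction in Section~\ref{sec:proof}, which shows that none of these intersecting decompositions is needed. The obstruction comes from the sizes of the pieces and the way they overlap, so \emph{any} decompositions of the pieces will do. There is no induction, and there are no congruence cases or sporadic examples. For $t=2$ we keep the system of \cite{DMT}, which takes a few lines once it is described without the group.

The only input is the following standard fact.

\begin{lemma}\label{pieces}
Let $t\ge3$ and $m\in\{t-1,t\}$. Then \textup{(a)} $K_{2m+2}-I$ and \textup{(b)} $K_{2m,2t}$ decompose into $2t$-cycles.
\end{lemma}

Part (a) is Walecki's Hamilton decomposition when $m=t-1$ (see \cite{Al}), and an easy case of the Alspach--Gavlas theorem \cite{AG} when $m=t$. Part (b) is an easy case of Sotteau's theorem \cite{So}. We prove the lemma directly in Section~\ref{sec:pieces}, so that nothing in this paper depends on a cited result.

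\section{Proof of Theorem \ref{main}}\label{sec:proof}

The conditions are necessary. Cycles have length at least $3$, so $2t>2$. If $v=2t$, then any single cycle of a system is a parallel class. From now on, let $v=2tq$ with $t\ge2$ and $q\ge2$.

\subsection*{The case $t\ge3$}

\paragraph{Construction.}
Partition a set $V$ of size $v$ as
\[
V=X\cup Y_1\cup\dots\cup Y_{q-1}\cup\{a,b\},\qquad |X|=2t-2,\quad |Y_i|=2t,
\]
and put $W=V\setminus X$. We take four types of $2t$-cycles, all supplied by Lemma~\ref{pieces}. By relabelling, a system can be made to omit any one prescribed edge. First take
\begin{enumerate}
\item[(1)] for each $i$, a system on $Y_i\cup\{a,b\}$ that omits $ab$;
\item[(2)] for each $i<j$, a decomposition of the complete bipartite graph between $Y_i$ and $Y_j$.
\end{enumerate}
These cycles use each edge inside $W$ exactly once, except for $ab$ and a perfect matching of each $Y_i$. So they form a system on $W$. This step is the usual way of building even cycle systems from small ones.

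The system on $Y_1\cup\{a,b\}$ decomposes a $2t$-regular graph on $2t+2$ vertices. It therefore has $t+1$ cycles, of which exactly $t$ pass through $a$. Choose a vertex $c\in Y_1$ on the remaining cycle. Then
\begin{equation}\tag{$*$}\label{hit}
\text{every cycle of type (1) that meets $Y_1$ contains $a$ or $c$.}
\end{equation}
Now take
\begin{enumerate}
\item[(3)] a system on the $2t$-set $X\cup\{a,c\}$ that omits $ac$;
\item[(4)] a decomposition of the complete bipartite graph between $X$ and $W\setminus\{a,c\}$.
\end{enumerate}
The decomposition in (4) exists because $|W\setminus\{a,c\}|=2t(q-1)$, so the graph is an edge-disjoint union of $q-1$ copies of $K_{2t-2,2t}$. The cycles of types (3) and (4) use no edge inside $W$. They use each edge meeting $X$ exactly once, except for a perfect matching of $X$. Hence the four types together form a system on $V$.

\paragraph{There is no parallel class.}
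Suppose that $\mathcal P$ is one. Only cycles of types (3) and (4) meet $X$, and each cycle of type (4) has exactly $t$ vertices in $X$. Since $t\ge3$, the number $|X|=2t-2$ is not a multiple of $t$. So $\mathcal P$ contains a cycle of type (3), and the vertex set of this cycle is $X\cup\{a,c\}$.

The other cycles of $\mathcal P$ avoid $a$ and $c$. By \eqref{hit}, those that meet $Y_1$ are of type (2), so each of them has exactly $t$ vertices in $Y_1$. But together they cover exactly $|Y_1\setminus\{c\}|=2t-1$ vertices of $Y_1$, and this is not a multiple of $t$, a contradiction.

\subsection*{The case $t=2$}

Write $v=2n+2$, so that $n\ge3$. On the vertices $\infty,\infty'$ and $u_i,u_i'$ $(i\in\Z_n)$, take the $4$-cycles
\[
(u_i,u_j,u_i',u_j')\quad(0\le i<j<n)
\qquad\text{and}\qquad
(\infty,u_i,\infty',u_{i+1}')\quad(i\in\Z_n).
\]
They use each edge exactly once, except for $\infty\infty'$ and the edges $u_iu_i'$, so they form a system. To cover $\infty$, a parallel class must contain exactly one cycle of the second kind, say $(\infty,u_i,\infty',u_{i+1}')$. It must then cover $u_i'$ by a cycle of the first kind. That cycle also contains $u_i$, a contradiction. \qed

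\section{Proof of Lemma \ref{pieces}}\label{sec:pieces}

The ideas here are classical: Walecki's zigzag \cite{Al} and H\"aggkvist's doubling of a path \cite{Ha}.

\paragraph{(a)}
Use the vertex set $\Z_{2m}\cup\{\infty,\infty'\}$. For $1\le d\le m$, say that the edge $\{x,x+d\}$ has \emph{length} $d$. Let $I$ consist of $\infty\infty'$ and the edges of length $m$. The zigzag
\[
0,\ m-1,\ 1,\ m-2,\ 2,\ \dots
\]
lists $\{0,\dots,m-1\}$ with steps of lengths $m-1,m-2,\dots,1$. Let $P$ be the path on its first $t-1$ terms. Thus $P$ is the whole zigzag if $m=t-1$, and lacks only the last step if $m=t$.

For $0\le i<m$, the translates $P+i$ and $P+i+m$ are vertex-disjoint. Join both their first vertices to $\infty$ and both their last vertices to $\infty'$, forming a $2t$-cycle. Each of the $2m$ translates of $P$ occurs in exactly one of these $m$ cycles. So the cycles use every edge outside $I$ exactly once, except that when $m=t$ the edges of length $1$ are left over. In that case those edges form one more $2t$-cycle, $(0,1,\dots,2t-1)$.

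\paragraph{(b)}
We first decompose $K_{m,t}$ into paths with $t$ edges. Let $K_{m,m}$ have parts $\{x_i: i\in\Z_m\}$ and $\{y_i: i\in\Z_m\}$. For $i\in\Z_m$, let $Q_i$ be the path formed by the first $m$ edges of
\[
x_i,\ y_i,\ x_{i+1},\ y_{i-1},\ x_{i+2},\ y_{i-2},\ \dots
\]
Along $Q_i$, the edges $x_jy_k$ have $j-k=0,1,\dots,m-1$ in turn. The paths $Q_i$ are the translates of $Q_0$, so they decompose $K_{m,m}$. If $m=t$, this is what we need. If $m=t-1$, add a vertex $y_\infty$ to the second part and extend each $Q_i$ by the edge $y_\infty x_i$.

Now replace each vertex $u$ by two vertices $u,u'$, and each edge $uw$ by the four edges $uw,uw',u'w,u'w'$. This turns $K_{m,t}$ into $K_{2m,2t}$. The $4t$ edges arising from a path $u_0u_1\dots u_t$ split into two $2t$-cycles, as follows. For $1\le j\le t-2$, call the edges $u_ju_{j+1},\,u_j'u_{j+1}'$ \emph{straight} and the edges $u_ju_{j+1}',\,u_j'u_{j+1}$ \emph{crossed}. The straight edges form two vertex-disjoint paths from $\{u_1,u_1'\}$ to $\{u_{t-1},u_{t-1}'\}$, each with $t-1$ vertices, and so do the crossed edges. Close the straight paths into a cycle through $u_0$ and $u_t$, and the crossed paths into a cycle through $u_0'$ and $u_t'$. Doing this for every path of the decomposition of $K_{m,t}$ proves (b). \qed

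\end{document}
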